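\documentclass{amsart}
\usepackage{amscd,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{exm}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bPi}{{\boldsymbol\Pi}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Brun}{Brun}
\DeclareMathOperator{\PMod}{PMod}
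\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tors}{Torsion}

\begin{document}

\title[Homotopy groups of spheres in fundamental groups]
{Homotopy Groups of Spheres in Fundamental Groups of Graphic
Configuration Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a finite graph, consider the variety of all assignments of a
non-zero vector in $\C^2$ to each vertex such that adjacent vertices
receive linearly independent vectors.  The fundamental group of this
variety is shown to be a central extension of an explicit subgroup of a
product of pure braid groups by the cohomotopy group $[\Sigma K,S^3]$,
where $K$ is the clique complex of the graph.  In particular, for
$n\ge4$, killing $n$ Dehn twists in the pure mapping class group of the
sphere with $2n$ marked points yields a finitely presented group whose
center is $\pi_n(S^2)$.  The descending central series of this group
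cuts out the Curtis filtration of $\pi_n(S^2)$, and the Curtis spectral
sequence gives the torsion in the associated Lie algebra.  The first
step of the proof shows that the group of every graphic hyperplane
arrangement is an inverse limit of pure braid groups, and is therefore
linear and residually torsion-free nilpotent.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The following two families of groups are usually studied by quite
different means:
\begin{enumerate}
\item[(i)] The fundamental groups of configuration spaces, and of other
complements of algebraic hypersurfaces, which come with finite
presentations; and

\smallskip

\item[(ii)] The homotopy groups $\pi_n(S^2)$ of the two-sphere.
\end{enumerate}
This article shows that the groups (ii) are the centers of some very
simple groups of the kind (i).  Consider the space of $n$ ordered pairs
of points on the Riemann sphere, up to M\"obius transformations, in which
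two points may coincide only if they belong to the same pair.  For
$n\ge4$, the center of the fundamental group of this space is
$\pi_n(S^2)$.

For a group $G$, write $\gamma_1G=G$ and $\gamma_{r+1}G=[\gamma_rG,G]$,
and let $E_0^*(G)$ be the Lie algebra with homogeneous pieces
$E_0^r(G)=\gamma_rG/\gamma_{r+1}G$.  D.~Cohen, F.~Cohen and
Xicot\'encatl \cite{CCX} proved that if $G$ is the group of a fiber-type
hyperplane arrangement, then $E_0^*(G)$ is, after regrading, the Lie
algebra of homotopy groups of a certain loop space, modulo torsion.  For
the spaces considered here, it is the torsion in homotopy which appears,
both in $G$ and in $E_0^*(G)$.

\begin{defn} \label{defn:Mn}
Let $\PMod_m$ be the pure mapping class group of the sphere with $m$
marked points.  For $1\le i\le n$, take a disc which contains the marked
points $2i-1$ and $2i$ and no others.  Let $M_n$ be the quotient of
$\PMod_{2n}$ by the normal subgroup generated by the Dehn twists about
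the boundaries of these $n$ discs.
\end{defn}

Let $P_m$ be the pure braid group, with Artin generators $A_{i,j}$, and
let $\Delta_j^2$ be the full twist on the first $j$ strands.  Placing
the last marked point at infinity gives
\begin{equation} \label{eq:presentation}
M_n=P_{2n-1}\big/\bigl\langle\!\bigl\langle
A_{1,2},\,A_{3,4},\,\dots,\,A_{2n-3,2n-2},\,
\Delta_{2n-2}^2,\,\Delta_{2n-1}^2\bigr\rangle\!\bigr\rangle .
\end{equation}

The earlier results closest to the present ones are due to Wu \cite{Wu}
and to Berrick, F.~Cohen, Wong and Wu \cite{BCWW}.  A braid is
\emph{Brunnian} if deleting any one strand makes it trivial.  Write
$\Brun_n(S)$ for the group of Brunnian $n$-strand braids on a surface
$S$.

\begin{thm}[\cite{Wu,BCWW}] \label{thm:earlier}
\leavevmode
\begin{enumerate}
\item[(a)] For $n\ge3$, the group $\pi_n(S^2)$ is the center of the
quotient of $\langle x_1,\dots,x_n\mid x_1\cdots x_n\rangle$ by all
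iterated commutators in the $x_i^{\pm1}$ which involve every generator.

\smallskip

\item[(b)] For $n\ge5$, the cokernel of $\Brun_n(D^2)\to\Brun_n(S^2)$ is
$\pi_{n-1}(S^2)$.
\end{enumerate}
\end{thm}

The group in (a) is given by infinitely many relations, and (b)
describes a homotopy group as a subquotient of a braid group.  Mikhailov
and Wu \cite{MW1} extended (a) to all spheres, again with infinitely many
relations.  They then took up the problem of finding such descriptions
with finite presentations, and solved it in \cite{MW2} for the spaces
$\Sigma K(A,1)$ with $A$ a finite abelian group.  To the author's
knowledge, the following is the first description of this kind for a
sphere, and the first in which the groups are fundamental groups of
algebraic varieties.

\begin{thm} \label{thm:center}
For $n\ge4$, the center of $M_n$ is isomorphic to $\pi_n(S^2)$.  It is
the set of elements of finite order in $M_n$, and the quotient of $M_n$
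by its center embeds in a product of $2^n$ copies of $\PMod_n$.
\end{thm}

This is a special case of a result about arbitrary graphs.  Let $\Gamma$
be a simple graph on a finite non-empty set $V$, and let $K$ be its
clique complex, whose simplices are the vertex sets of the complete
subgraphs.  Define
\[
X_\Gamma=\bigl\{(v_i)\in(\C^2\setminus\{0\})^V \bigm|
\det(v_i,v_j)\ne0\ \text{whenever $\{i,j\}$ is an edge}\bigr\},
\]
and put $G_\Gamma=\pi_1(X_\Gamma)$.  For the complete graph on a set
$\sigma$, write $X_\sigma$ and $G_\sigma$.  The group $G_\sigma$ is
isomorphic to $\Z^{|\sigma|-1}\times P_{|\sigma|-1}$.  Forgetting vectors
defines a homomorphism from $G_\Gamma$ to the inverse limit of the groups
$G_\sigma$, $\sigma\in K$.  The main result determines its kernel and its
image.

\begin{thm} \label{thm:main}
For every graph $\Gamma$, there is an exact sequence
\[
1\longrightarrow[\Sigma K,S^3]\longrightarrow G_\Gamma\longrightarrow
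\varprojlim_{\sigma\in K}G_\sigma\longrightarrow[K,S^3]\longrightarrow1,
\]
in which the last term is regarded as a pointed set.  Moreover,
\begin{enumerate}
\item[(a)] The subgroup $[\Sigma K,S^3]$ is central in $G_\Gamma$; and

\smallskip

\item[(b)] The group $G_\Gamma$ is linear and residually nilpotent.
\end{enumerate}
\end{thm}

Every finite simplicial complex is homeomorphic to a clique complex, by
barycentric subdivision, so all of the groups $[\Sigma K,S^3]$ occur.
Theorem~\ref{thm:center} is the case in which $K$ is the boundary of a
cross-polytope.  Complements of partial diagonals in products of Riemann
surfaces, to which the $X_\Gamma$ are closely related, have been studied
by rational methods in \cite{BMPP}.  Such methods do not see the finite
groups found here.

The descending central series of $M_n$ also has a meaning in homotopy
theory.  Let $\bF$ be Milnor's free simplicial group model for
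$\Omega S^2$, and let $\bL_r=\gamma_r\bF/\gamma_{r+1}\bF$.  The spectral
sequence of Curtis \cite{Cu} has $E^1$-term $\pi_*(\bL_r)$, and converges
to $\pi_*(\bF)=\pi_{*+1}(S^2)$, filtered by the images of the groups
$\pi_*(\gamma_r\bF)$.

\begin{thm} \label{thm:Lie}
Let $n\ge4$ and $r\ge1$.
\begin{enumerate}
\item[(a)] The intersection of $\gamma_rM_n$ with the center
$\pi_n(S^2)$ is the $r$-th stage of the Curtis filtration.  It is trivial
if $r\ge2^{n-1}$.

\smallskip

\item[(b)] The torsion subgroup of $E_0^r(M_n)$ is the quotient of
$\pi_{n-1}(\bL_r)$ by the classes which are hit by differentials in the
Curtis spectral sequence.
\end{enumerate}
\end{thm}

The proofs have two ingredients.  One is a simplicial group, obtained by
deleting and doubling strands, in the manner of \cite{BCWW,CW}.  The
other is a property of clique complexes.  Theorem~\ref{thm:earlier}
concerns, in effect, the boundary of a simplex.  That complex has one
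large missing face, and a whole Brunnian subgroup must be killed to
account for it.  The minimal missing faces of a clique complex are edges,
and a single meridian accounts for each of them.  Consequently the
relations can be imposed by filling in finitely many divisors.

The paper is organized as follows.
\begin{enumerate}
\item[{\S}\ref{sec:graphic}.] The group of a graphic hyperplane
arrangement is shown to be an inverse limit of pure braid groups.

\smallskip

\item[{\S}\ref{sec:vectors}.] The groups $G_\sigma$ are assembled into a
simplicial group, which has the homotopy type of $S^3$.

\smallskip

\item[{\S}\ref{sec:pi1}.] The exact sequence of Theorem~\ref{thm:main} is
established.

\smallskip

\item[{\S}\ref{sec:DCS}.] The descending central series of $G_\Gamma$ is
compared with that of Milnor's construction.

\smallskip

\item[{\S}\ref{sec:pairs}.] The results are specialized to pairs of
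points on the sphere, giving Theorems~\ref{thm:center} and~\ref{thm:Lie}.
\end{enumerate}

\section{Graphic Arrangements} \label{sec:graphic}

Fix a total order on $V$.  The graphic arrangement $\A_\Gamma$ consists
of the hyperplanes $x_i=x_j$ in $\C^V$, for $\{i,j\}$ an edge of
$\Gamma$.  This section determines the fundamental group $P_\Gamma$ of
its complement $M(\A_\Gamma)$.  Throughout, $\varprojlim$ denotes the
inverse limit over the cliques $\sigma\in K$, and the group attached to
the empty clique is trivial.

\begin{exm} \label{exm:braid}
For the complete graph on a set $\sigma$, the complement is the
configuration space $F(\C,\sigma)$, and the group is the pure braid group
$P_\sigma$, generated by the $A_{i,j}=A_{j,i}$ for distinct
$i,j\in\sigma$.  For $\sigma\subset V$, deletion of strands is a
homomorphism $P_V\to P_\sigma$.  It has a section, given by adding
straight strands behind all of the others, which takes $A_{i,j}$ to
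$A_{i,j}$.  The composite $e_\sigma\colon P_V\to P_V$ satisfies
\[
e_\sigma(A_{i,j})=
\begin{cases}
A_{i,j}&\text{if $i,j\in\sigma$,}\\
1&\text{otherwise.}
\end{cases}
\]
Hence $e_\sigma e_\tau=e_{\sigma\cap\tau}$.  By \cite{FN}, the kernel of
$e_{V\setminus\{j\}}$ is the free group on the elements $A_{i,j}$,
$i\ne j$.
\end{exm}

The next lemma is a form of the argument that Stanford \cite{St} used for
Brunnian braids.  See also \cite{CFR}.

\begin{lem} \label{lem:retractions}
Let $A$ be a group with endomorphisms $e_\sigma$, $\sigma\subset V$, such
that $e_V=\id$ and $e_\sigma e_\tau=e_{\sigma\cap\tau}$.  Then the natural
map $A\to\varprojlim e_\sigma(A)$ is surjective.  Its kernel is generated
by the subgroups
\[
\Br_\tau=\{g\in e_\tau(A)\mid e_\rho(g)=1\ \text{for all}\
\rho\subsetneq\tau\},\qquad\tau\notin K.
\]
\end{lem}

\begin{proof}
List the subsets of $V$ in order of non-decreasing size.  If
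$b\in\Br_\tau$, then $e_\sigma(b)=e_{\sigma\cap\tau}(b)=1$ unless
$\sigma\supset\tau$.  In particular, $e_\sigma(b)=1$ for every $\sigma$
which precedes $\tau$.

Let $(g_\sigma)$ be an element of the limit, and let $\tau$ be the first
clique with $g_\tau\ne1$.  Then $g_\tau\in\Br_\tau$.  Multiplying
$(g_\sigma)$ by the image of $g_\tau^{-1}$ gives an element whose
components are trivial up to and including $\tau$.  Repeating this step
proves surjectivity.

If $\tau\notin K$, no clique contains $\tau$, so $\Br_\tau$ lies in the
kernel.  Conversely, let $g\ne1$ be in the kernel, and let $\tau$ be the
first subset with $e_\tau(g)\ne1$.  Then $\tau\notin K$ and
$e_\tau(g)\in\Br_\tau$.  The element $g\,e_\tau(g)^{-1}$ is again in the
kernel, and is killed by $e_\sigma$ for all $\sigma$ up to and including
$\tau$.  Since $e_V=\id$, this process ends with the identity.
\end{proof}

\begin{thm} \label{thm:graphic}
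For every graph $\Gamma$ and every $r\ge1$, deletion of strands induces
isomorphisms
\[
P_\Gamma\cong\varprojlim P_\sigma,\qquad
\gamma_rP_\Gamma\cong\varprojlim\gamma_rP_\sigma,\qquad
E_0^r(P_\Gamma)\cong\varprojlim E_0^r(P_\sigma).
\]
\end{thm}

\begin{proof}
The space $M(\A_\Gamma)$ is obtained from $F(\C,V)$ by filling in the
hyperplanes $x_i=x_j$ for the non-edges $\{i,j\}$.  So $P_\Gamma=P_V/N$,
where $N$ is the normal closure of the corresponding meridians $A_{i,j}$.
The map $P_V\to\varprojlim P_\sigma$ kills $N$, and is onto by
Lemma~\ref{lem:retractions}.  It remains to show that $\Br_\tau\subset N$
for $\tau\notin K$.

Since $\tau$ is not a clique, it contains a non-edge $\{i,j\}$.  An
element $b\in\Br_\tau$ is killed by both $e_{V\setminus\{j\}}$ and
$e_{V\setminus\{i\}}$.  By the first condition, $b$ lies in the free group
on the $A_{k,j}$, $k\ne j$.  On this free group, $e_{V\setminus\{i\}}$
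kills $A_{i,j}$ and fixes the other generators.  So $b$ lies in the normal
closure of $A_{i,j}$, as required.

Lemma~\ref{lem:retractions} also applies to $A=\gamma_rP_V$, and shows
that $\gamma_rP_\Gamma$ maps onto $\varprojlim\gamma_rP_\sigma$.  This
gives the second isomorphism, and hence the injectivity of the third map.
Surjectivity of the third map is the lemma for $A=E_0^r(P_V)$.
\end{proof}

D.~Cohen and Falk \cite{CF} proved that $P_\Gamma\to\prod P_\sigma$ is
injective when $\Gamma$ has no $4$-cliques, and when its $4$-cliques share
at most an edge.  The ranks of the groups $E_0^r(P_\Gamma)$ were found by
Lima-Filho and Schenck \cite{LS}.  Theorem~\ref{thm:graphic} has the
following consequences for all graphs.  As in \cite{CCX}, let $\A^{k+1}$
be the arrangement of subspaces $H\otimes\C^{k+1}$, $H\in\A$, and let
$E_0^*(G)_k$ be the Lie algebra $E_0^*(G)$ with $E_0^r(G)$ placed in
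degree $2rk$.

\begin{cor} \label{cor:graphic}
The group $P_\Gamma$ is linear and residually torsion-free nilpotent, and
its Lie algebra $E_0^*(P_\Gamma)$ is torsion free.  For $k\ge1$, the graded
Lie algebra $E_0^*(P_\Gamma)_k$ is a retract of
$\pi_*(\Omega M(\A_\Gamma^{k+1}))/\Tors$.
\end{cor}

\begin{proof}
The first three properties hold for pure braid groups, see
\cite{Bi,Kr,FR}, and pass to $P_\Gamma$ by Theorem~\ref{thm:graphic}.

By the theorem of Fadell--Husseini and Cohen--Gitler, recalled in
\cite[Theorem 1.2]{CCX}, the Lie algebra
$\pi_*(\Omega F(\C^{k+1},\sigma))/\Tors$ is $E_0^*(P_\sigma)_k$, with
$A_{i,j}$ corresponding to a sphere linking the diagonal $x_i=x_j$.  The
maps $F(\C^{k+1},V)\to M(\A_\Gamma^{k+1})\to F(\C^{k+1},\sigma)$ therefore
induce
\[
E_0^*(P_V)_k\longrightarrow\pi_*(\Omega M(\A_\Gamma^{k+1}))/\Tors
\longrightarrow\varprojlim E_0^*(P_\sigma)_k=E_0^*(P_\Gamma)_k .
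\]
The first map kills $A_{i,j}$ for each non-edge.  The kernel of the
deletion of strand $j$ on $E_0^*(P_V)$ is the free Lie algebra on the
$A_{i,j}$, see \cite{FR}.  So the proof of Theorem~\ref{thm:graphic}
applies to Lie algebras, and shows that the composite is onto, with kernel
the ideal generated by the $A_{i,j}$ for non-edges.  Thus the first map
induces a section of the second.
\end{proof}

\section{Configurations of Vectors} \label{sec:vectors}

In this section, the groups $G_\sigma$ are given the structure of a
simplicial group, and its homotopy type is identified.  Simplicial objects
are regarded as contravariant functors on non-empty finite totally ordered
sets and order-preserving maps.  See \cite{May} for the standard facts
used below.

Let $W_\sigma\subset X_\sigma$ be the set of configurations of real
vectors whose angles with the first coordinate axis lie in $[0,\pi)$ and
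increase strictly with $i\in\sigma$.  This set is contractible, and serves
as the base point for $G_\sigma$.

Define real linear maps of $\C^2$ by $J(x,y)=(-\bar y,\bar x)$ and
$R_\alpha=\cos\alpha+(\sin\alpha)J$.  Since $J^2=-1$, one has
$R_\alpha R_\beta=R_{\alpha+\beta}$.  On real vectors, $R_\alpha$ is
rotation through the angle $\alpha$.  Furthermore,
\begin{equation} \label{eq:det}
\det(R_\alpha v,R_\beta v)=\sin(\beta-\alpha)\,\|v\|^2 .
\end{equation}
Let $f\colon\tau\to\sigma$ be order-preserving.  Call a family
$\alpha=(\alpha_j)_{j\in\tau}$ of non-negative numbers \emph{admissible}
if it increases strictly along each fiber of $f$, and put
\[
f_\alpha\bigl((v_i)_{i\in\sigma}\bigr)
=\bigl(R_{\alpha_j}v_{f(j)}\bigr)_{j\in\tau}.
\]
By \eqref{eq:det}, if $\alpha$ is admissible and sufficiently small, then
$f_\alpha$ carries any given compact subset of $X_\sigma$ into $X_\tau$,
and any given compact subset of $W_\sigma$ into $W_\tau$.  The admissible
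families form a convex set.  So there is an induced homomorphism
$f^*\colon G_\sigma\to G_\tau$, independent of $\alpha$.  If $f$ is
injective, one may take $\alpha=0$, and $f^*$ forgets vectors.

For a second order-preserving map $g\colon\rho\to\tau$, one has
$g_\beta\circ f_\alpha=(fg)_{\alpha\circ g+\beta}$.  The family
$\alpha\circ g+\beta$ is admissible for $fg$ once $\beta$ is small compared
with the gaps in $\alpha$.  Thus $(fg)^*=g^*f^*$, and the groups $G_\sigma$
form a simplicial group $\bG$.

Let $\sigma^+=\{*\}\cup\sigma$, where $*$ is a new least element.  The
groups $\Pi_\sigma=G_{\sigma^+}$ form a simplicial group $\bPi$, the
d\'ecalage of $\bG$.  It is contractible, since it deformation retracts
onto the constant simplicial group $G_{\{*\}}=\pi_1(\C^2\setminus\{0\})=1$.

\begin{lem} \label{lem:Pi}
There are isomorphisms $\Pi_\sigma\cong\Z^\sigma\times P_\sigma$ which
commute with the forgetful maps.  The element $A_{i,j}$ corresponds to a
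meridian of the hypersurface $\det(v_i,v_j)=0$.
\end{lem}

\begin{proof}
The map $X_{\sigma^+}\to\C^2\setminus\{0\}$, $v\mapsto v_*$, is
equivariant for $\SL_2(\C)$, which acts transitively on the base.  So it
is a fiber bundle.  The base is $2$-connected, and hence $\Pi_\sigma$ is
the fundamental group of the fiber over $(1,0)$.  Writing
$v_i=\lambda_i(x_i,1)$ identifies this fiber with
$(\C^*)^\sigma\times F(\C,\sigma)$.
\end{proof}

Forgetting $v_*$ gives a simplicial homomorphism $\bPi\to\bG$.  Let $\bH$
be its kernel, with groups $H_\sigma$.  Products indexed by an ordered set
are taken in increasing order.

\begin{prop} \label{prop:H}
For each $\sigma$, there is a split exact sequence
\begin{equation} \label{eq:ext}
1\longrightarrow H_\sigma\longrightarrow\Pi_\sigma\longrightarrow
G_\sigma\longrightarrow1,
\end{equation}
in which $G_\sigma$ acts trivially on the abelianization of $H_\sigma$.
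The kernel has the presentation
\[
H_\sigma=\Bigl\langle u_i,\ i\in\sigma\Bigm|
c=\textstyle\prod_{i\in\sigma}u_i\ \text{is central}\Bigr\rangle,
\]
and an order-preserving map $f\colon\tau\to\sigma$ acts by
$f^*(u_i)=\prod_{j\in f^{-1}(i)}u_j$.
\end{prop}

\begin{proof}
The projection $X_{\sigma^+}\to X_\sigma$ is the composite of a
$\C^*$-bundle and a pullback of the Fadell--Neuwirth bundle \cite{FN} for
configurations in $\CP^1$.  So it is a fibration.  Its fiber is the
complement in $\C^2$ of the lines $\C v_i$, $i\in\sigma$, which is
aspherical.  Starting from $X_{\{*\}}\simeq S^3$, induction on $|\sigma|$
shows that $\pi_2(X_\sigma)=0$ for all $\sigma$.  Therefore
\eqref{eq:ext} is exact, and $H_\sigma$ is the fundamental group of the
fiber.  Doubling the least element of $\sigma$ gives a section.

Take the base point with $v_*=(1,0)$ and $v_i=(1,x_i)$, where the $x_i$
are positive and increasing.  Let $u_i$ be the loop in the affine line
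$\{(1,s)\}$ in which $s$ travels from $0$ through the upper half-plane to
$x_i$, encircles it once counterclockwise, and returns.  These are the
usual generators for the group of a pencil of lines, and they satisfy the
stated presentation.  The map induced by $f$ replaces the $i$-th line by a
cluster of nearby lines, indexed in increasing order by $f^{-1}(i)$.  The
loop $u_i$ encircles the whole cluster, which gives the formula for
$f^*$.

Finally, the winding numbers of the functions $\det(v_*,v_i)$ define a
homomorphism $\Pi_\sigma\to\Z^\sigma$ which restricts to the
abelianization of $H_\sigma$.  So conjugation acts trivially on that
abelianization.
\end{proof}

The central elements $c$ generate a constant simplicial subgroup $\Z$ of
$\bH$.  The quotient has, in degree $q$, the free basis
$u_0u_1\cdots u_{j-1}$, $1\le j\le q$.  The simplicial operators act on
these elements as they do on the $q$-simplices of
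$S^1=\Delta^1/\partial\Delta^1$.  Thus the quotient is Milnor's
construction $\bF=F[S^1]$, whose classifying space is $S^2$, see
\cite{Mi}.  There is a central extension
\begin{equation} \label{eq:central}
0\longrightarrow\Z\longrightarrow\bH\longrightarrow\bF\longrightarrow1 .
\end{equation}

\begin{prop} \label{prop:S3}
The classifying space of $\bH$ is homotopy equivalent to $S^3$.
Consequently, $\bH\simeq\Omega S^3$ and $\bG\simeq S^3$.
\end{prop}

\begin{proof}
The two faces of the $1$-simplex $u_0$ of $\bH$ are $1$ and $c$.  So the
connecting homomorphism $\pi_1(\bF)=\Z\to\pi_0(\Z)=\Z$ of
\eqref{eq:central} is an isomorphism.  The classifying space $B\bH$ is
therefore the homotopy fiber of a map $S^2\to K(\Z,2)$ which represents a
generator, and this fiber is $S^3$.  Since $\bPi$ is contractible,
$\bG=\bPi/\bH$ is homotopy equivalent to $B\bH$.
\end{proof}

\section{The Fundamental Group} \label{sec:pi1}

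The exact sequence of Theorem~\ref{thm:main} is derived next.  Use the
order on $V$ to regard $K$ as a simplicial subset of the simplex
$\Delta^V$.  For a simplicial group $\mathbf Y$ with groups $Y_\sigma$, one
then has
\[
\Hom(\Delta^V,\mathbf Y)=Y_V\qquad\text{and}\qquad
\Hom(K,\mathbf Y)=\varprojlim Y_\sigma .
\]
Write $[K,\mathbf Y]$ for the group of unbased homotopy classes of maps.

\begin{lem} \label{lem:null}
If $\mathbf Y$ is a connected simplicial group, then the image of
$Y_V\to\varprojlim Y_\sigma$ is the normal subgroup of null-homotopic
maps, and the quotient is $[K,\mathbf Y]$.
\end{lem}

\begin{proof}
A map which extends over $\Delta^V$ is null-homotopic.  The converse is
the homotopy extension property, which holds because a simplicial group is
a Kan complex.
\end{proof}

Put $\Pi_\Gamma=\varprojlim\Pi_\sigma=\Hom(K,\bPi)$.  This group contains
$\Hom(K,\bH)$ as a normal subgroup.  Let
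$\Hom(K,\bH)_0\subset\Hom(K,\bH)$ be the subgroup of null-homotopic maps.

\begin{prop} \label{prop:quotient}
There is an isomorphism $G_\Gamma\cong\Pi_\Gamma/\Hom(K,\bH)_0$, under
which the forgetful map $G_\Gamma\to G_\sigma$ is induced by
$\Pi_\Gamma\to\Pi_\sigma\to G_\sigma$.
\end{prop}

\begin{proof}
Let $N\subset\Pi_V$ be the normal closure of the elements $A_{i,j}$ for
the non-edges $\{i,j\}$.  By Lemma~\ref{lem:Pi} and
Theorem~\ref{thm:graphic},
\[
\Pi_V/N=\Z^V\times P_\Gamma=\varprojlim(\Z^\sigma\times P_\sigma)
=\Pi_\Gamma .
\]
The smooth variety $X_\Gamma$ is obtained from $X_V$ by filling in the
irreducible hypersurfaces $\det(v_i,v_j)=0$ for the non-edges.  So
$G_\Gamma$ is the quotient of $G_V=\Pi_V/H_V$ by the normal closure of
their meridians, which is the image of $N$.  It follows that $G_\Gamma$ is
the quotient of $\Pi_\Gamma$ by the image of $H_V$.  By
Lemma~\ref{lem:null}, this image is $\Hom(K,\bH)_0$.
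\end{proof}

\begin{thm} \label{thm:exact}
The kernel $Z_\Gamma$ of $G_\Gamma\to\varprojlim G_\sigma$ is central, and
is isomorphic to $[K,\bH]\cong[\Sigma K,S^3]$.  The image is a normal
subgroup, with quotient $[K,\bG]$, which is in bijection with $[K,S^3]$.
\end{thm}

\begin{proof}
By \eqref{eq:ext}, an element of $\Pi_\Gamma$ has trivial image in every
$G_\sigma$ if and only if it lies in $\Hom(K,\bH)$.  So
Propositions~\ref{prop:quotient} and~\ref{prop:S3} give
\[
Z_\Gamma=\Hom(K,\bH)/\Hom(K,\bH)_0=[K,\bH]\cong[K,\Omega S^3].
\]
The last group is $[\Sigma K,S^3]$, as $S^3$ is simply connected.

Let $g\in\Hom(K,\bPi)$ and $h\in\Hom(K,\bH)$.  Since $\bPi$ is
contractible, $g$ is homotopic to the constant map at the identity.  Since
$\bH$ is normal in $\bPi$, conjugating $h$ by this homotopy gives a
homotopy in $\bH$ from $ghg^{-1}$ to $h$.  Thus $Z_\Gamma$ is central.

The map $G_V\to G_\Gamma$ is onto, so $G_\Gamma$ and $G_V$ have the same
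image in $\varprojlim G_\sigma$.  The last assertion now follows from
Lemma~\ref{lem:null} and the equivalence $\bG\simeq S^3$.
\end{proof}

This proves all of Theorem~\ref{thm:main} except part (b), which is
treated in the next section.

\section{The Descending Central Series} \label{sec:DCS}

The position of $Z_\Gamma$ in the descending central series of $G_\Gamma$
is determined in this section.  Two published results are needed.  The
first is due to Falk and Randell \cite{FR}, and the second to Curtis
\cite{Cu}.

\begin{thm} \label{thm:FRC}
\leavevmode
\begin{enumerate}
\item[(a)] If $1\to A\to B\to C\to1$ is a split extension in which $C$
acts trivially on the abelianization of $A$, then
$0\to E_0^*(A)\to E_0^*(B)\to E_0^*(C)\to0$ is exact.  In particular,
$A\cap\gamma_rB=\gamma_rA$ for all $r$.

\smallskip

\item[(b)] If $\mathbf Y$ is a connected free simplicial group and
$r\ge2^d$, then $\gamma_r\mathbf Y$ is $d$-connected.
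\end{enumerate}
\end{thm}

The element $c$ has infinite order in the abelianization of $H_\sigma$.
So the map $\bH\to\bF$ of \eqref{eq:central} restricts to isomorphisms
\begin{equation} \label{eq:gammas}
\gamma_r\bH\cong\gamma_r\bF\qquad\text{for}\ r\ge2 .
\end{equation}
The abelianization $E_0^1(\bH)$ is an extension of $\bL_1=K(\Z,1)$ by the
constant group $\Z$.  The connecting homomorphism is an isomorphism, as in
the proof of Proposition~\ref{prop:S3}.  Hence $E_0^1(\bH)$ is
contractible, and the inclusion $\gamma_2\bH\to\bH$ is a homotopy
equivalence.

Define $B_r\subset[K,E_0^r(\bH)]$ to be the image of the kernel of
$[K,\gamma_r\bH]\to[K,\bH]$.

\begin{thm} \label{thm:DCS}
Let $\Gamma$ be any graph, and let $r\ge1$.
\begin{enumerate}
\item[(a)] The subgroup $Z_\Gamma\cap\gamma_rG_\Gamma$ is the image of
$[K,\gamma_r\bH]\to[K,\bH]$.  It is all of $Z_\Gamma$ for $r=2$, and is
trivial for $r\ge\max(2,2^{\dim K})$.

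\smallskip

\item[(b)] The kernel of
$E_0^r(G_\Gamma)\to\prod_{\sigma\in K}E_0^r(G_\sigma)$ is isomorphic to
$[K,E_0^r(\bH)]/B_r$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:Pi} and Theorem~\ref{thm:graphic},
\[
\gamma_r\Pi_\Gamma=\varprojlim\gamma_r\Pi_\sigma\qquad\text{and}\qquad
E_0^r(\Pi_\Gamma)=\varprojlim E_0^r(\Pi_\sigma).
\]
Theorem~\ref{thm:FRC}(a) applies to the extension \eqref{eq:ext}, so
\begin{equation} \label{eq:intersect}
\Hom(K,\bH)\cap\gamma_r\Pi_\Gamma=\Hom(K,\gamma_r\bH).
\end{equation}
The preimage of $Z_\Gamma$ in $\Pi_\Gamma$ is $\Hom(K,\bH)$, and
$\gamma_r\Pi_\Gamma$ maps onto $\gamma_rG_\Gamma$.  Thus
$Z_\Gamma\cap\gamma_rG_\Gamma$ is the image of the group
\eqref{eq:intersect}, which is the first assertion of (a).  The case $r=2$
follows from the equivalence $\gamma_2\bH\simeq\bH$.  The vanishing follows
from \eqref{eq:gammas} and Theorem~\ref{thm:FRC}(b).

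For (b), Proposition~\ref{prop:quotient} and \eqref{eq:intersect} show
that $E_0^r(G_\Gamma)=E_0^r(\Pi_\Gamma)/I$, where $I$ is the image of the
group of maps $K\to\gamma_r\bH$ which are null-homotopic in $\bH$.  By
Theorem~\ref{thm:FRC}(a) again, the kernel of
$E_0^r(\Pi_\Gamma)\to\prod E_0^r(G_\sigma)$ is $\Hom(K,E_0^r(\bH))$.  So
the kernel in question is $\Hom(K,E_0^r(\bH))/I$.

The simplicial group $E_0^r(\bH)$ is connected.  By Lemma~\ref{lem:null},
every null-homotopic map $K\to E_0^r(\bH)$ is the restriction of an element
of $E_0^r(H_V)$.  This element lifts to $\gamma_rH_V$, so the map lies in
$I$.  Therefore the quotient may be computed in $[K,E_0^r(\bH)]$, where the
image of $I$ is $B_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By Theorem~\ref{thm:DCS}(a), the homomorphism
\[
G_\Gamma\longrightarrow G_\Gamma/\gamma_rG_\Gamma\times
\prod_{\sigma\in K}G_\sigma
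\]
is injective for large $r$.  The first factor is finitely generated and
nilpotent, hence linear.  By Lemma~\ref{lem:Pi}, each of the others is the
product of a free abelian group and a pure braid group.  So all of the
factors are linear and residually nilpotent.
\end{proof}

\begin{exm} \label{exm:nilpotent}
Suppose that $\Gamma$ has no $4$-cliques.  Then each $G_\sigma$ is
abelian, and $\Sigma K$ has dimension at most three.  By
Theorems~\ref{thm:exact} and~\ref{thm:DCS} and Hopf's classification
theorem, $G_\Gamma$ is nilpotent of class at most two, with commutator
subgroup $[\Sigma K,S^3]=H^2(K;\Z)$.  This subgroup is $\Z$ for the
octahedron, and is $\Z/2\Z$ for a barycentrically subdivided projective
plane.
\end{exm}

\section{Pairs of Points on the Sphere} \label{sec:pairs}

Let $\Gamma_n$ be the graph on $V=\{1,\dots,2n\}$ whose only non-edges are
the pairs $\{2i-1,2i\}$.  A maximal clique contains one vertex from each
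pair, and $K$ is the boundary of the $n$-dimensional cross-polytope, a
sphere of dimension $n-1$.  The variety $X_{\Gamma_n}$ is the complement
of $2n(n-1)$ quadrics in $\C^{4n}$.  Assume from now on that $n\ge4$.  By
Theorem~\ref{thm:exact} and the Hopf fibration,
\begin{equation} \label{eq:Zn}
Z_{\Gamma_n}\cong\pi_n(S^3)\cong\pi_n(S^2),
\end{equation}
a finite group.  It remains to pass from vectors to points of $\CP^1$.

Let $\Lambda$ be either $\Gamma_n$ or a complete graph with at least three
vertices, and let $\sigma$ be its vertex set.  Define
\[
\cM_\Lambda=\bigl\{(x_i)\in(\CP^1)^\sigma\bigm|x_i\ne x_j\
\text{whenever $\{i,j\}$ is an edge}\bigr\}\big/\PGL_2(\C).
\]
For a complete graph, this is the moduli space of $|\sigma|$ distinct
points on the sphere, with fundamental group $\PMod_{|\sigma|}$.  The
smooth variety $\cM_{\Gamma_n}$ is obtained from the moduli space of $2n$
distinct points by filling in the divisors $x_{2i-1}=x_{2i}$.  Their
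meridians are the Dehn twists of Definition~\ref{defn:Mn}, see \cite{FM}.
Hence $\pi_1(\cM_{\Gamma_n})=M_n$.

The group $U_\sigma=\bigl(\SL_2(\C)\times(\C^*)^\sigma\bigr)/\{\pm1\}$
acts on $X_\Lambda$ by $v_i\mapsto\lambda_i\,g v_i$.  Recording the winding
numbers of the $\lambda_i$ identifies its fundamental group with the
lattice
\[
T_\sigma=\Z^\sigma\cup\bigl(\Z+\tfrac12\bigr)^\sigma\subset\Q^\sigma .
\]

\begin{lem} \label{lem:product}
There is an equivariant homeomorphism
$X_\Lambda\cong U_\sigma\times\cM_\Lambda$.  Thus
$G_\Lambda\cong T_\sigma\times\pi_1(\cM_\Lambda)$.  On the subgroups
$T_\sigma$, the forgetful maps are given by omitting coordinates.
\end{lem}

\begin{proof}
Choose a triangle $\{i_1,i_2,i_3\}$ in $\Lambda$.  Every vertex is adjacent
to $i_1$ or to $i_2$.  A M\"obius transformation which fixes three points
is trivial, so $U_\sigma$ acts freely, with quotient $\cM_\Lambda$.  To
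construct a section, normalize so that $x_{i_1}=\infty$, $x_{i_2}=0$ and
$x_{i_3}=1$.  Put $v_i=(x_i,1)$ if $i$ is adjacent to $i_1$, and
$v_i=(1,1/x_i)$ otherwise.  The last assertion holds because the forgetful
maps are equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:center}]
Write $G=G_{\Gamma_n}$ and $Z=Z_{\Gamma_n}$, so that $M_n=G/T_V$.  The
$2^n$ maximal cliques $\sigma$ give a homomorphism
\[
\phi\colon M_n\longrightarrow\prod_\sigma G_\sigma/T_\sigma
=(\PMod_n)^{2^n}.
\]
The kernel of $\phi$ will be shown to be $ZT_V/T_V$.  It clearly contains
this group.

Suppose that $g\in G$ has image $t_\sigma\in T_\sigma$ for every maximal
clique $\sigma$.  If two maximal cliques differ in only one pair, their
intersection has $n-1\ge3$ elements.  By Lemma~\ref{lem:product} for this
intersection, the corresponding vectors $t_\sigma$ have the same
coordinates on it.  Any two maximal cliques which contain a vertex $i$ are
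joined by a sequence of such changes, all retaining $i$.  So the $t_\sigma$
are the restrictions of a single vector $t\in\Q^V$.  Its coordinates at
adjacent vertices are congruent modulo $\Z$, and $\Gamma_n$ is connected,
so $t\in T_V$.  Then $gt^{-1}$ has trivial image in every $G_\sigma$, that
is, $gt^{-1}\in Z$.

Since $Z$ is finite and $T_V$ is torsion free, $Z\cap T_V=1$.  Thus
$\ker\phi\cong Z\cong\pi_n(S^2)$ by \eqref{eq:Zn}, and this subgroup is
central by Theorem~\ref{thm:exact}.

Recall that $P_{n-1}\cong\PMod_n\times\Z$, where the second factor is the
center, see \cite{FM}.  So $\PMod_n$ is torsion free and has trivial
center.  Each component of $\phi$ is onto, because $G_V\to G_\sigma$ is.
Hence every central element of $M_n$, and every element of finite order,
lies in $\ker\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lie}]
Since $G\cong T_V\times M_n$, the groups $\gamma_rG$ and $\gamma_rM_n$
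coincide for $r\ge2$, and $E_0^r(G)$ and $E_0^r(M_n)$ have the same torsion
for all $r$.  Since $K$ is an $(n-1)$-sphere,
$[K,\mathbf Y]=\pi_{n-1}(\mathbf Y)$ for every connected simplicial group
$\mathbf Y$.  By \eqref{eq:central},
$\pi_{n-1}(\bH)=\pi_{n-1}(\bF)$.  Part (a) now follows from
Theorem~\ref{thm:DCS}(a) and \eqref{eq:gammas}.

For $r\ge2$ one has $E_0^r(\bH)=\bL_r$.  For $r=1$, the groups
$\pi_{n-1}(E_0^1(\bH))$ and $\pi_{n-1}(\bL_1)$ both vanish.  So the kernel
of $E_0^r(G)\to\prod E_0^r(G_\sigma)$ is $\pi_{n-1}(\bL_r)/B_r$, by
Theorem~\ref{thm:DCS}(b).  Here $B_r$ is the image of the kernel of
$\pi_{n-1}(\gamma_r\bF)\to\pi_{n-1}(\bF)$.  This is precisely the group of
classes hit by differentials in the spectral sequence of the filtration
$\{\gamma_r\bF\}$.

The groups $E_0^r(G_\sigma)$ are torsion free, so it remains to check that
$\pi_{n-1}(\bL_r)$ is finite.  It is finitely generated.  By \cite{Q}, the
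sum $\bigoplus_r\pi_*(\bL_r)\otimes\Q$ is the free graded Lie algebra on
one generator of degree one, which vanishes in degrees greater than two.
Since $n-1\ge3$, the result follows.
\end{proof}

\begin{rem}
The groups \eqref{eq:presentation} thus have centers $\Z/2\Z$, $\Z/2\Z$
and $\Z/12\Z$ for $n=4$, $5$ and $6$.  The center is non-trivial for every
$n\ge4$, because $\pi_n(S^2)\ne0$, see \cite{IMW}.  By Serre's theorem that
$\pi_{2p}(S^3)$ has $p$-torsion, the Lie algebra $E_0^*(M_{2p})$ has
$p$-torsion for each prime $p$.

The construction does not give a more efficient way to calculate
$\pi_n(S^2)$.  It also depends on the fact that $S^2$ is a complex curve,
and the author does not know comparably simple varieties for the homotopy
groups of $S^k$ with $k\ge4$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BMPP}
B.~Berceanu, D.~A.~M\u acinic, \c S.~Papadima, C.~R.~Popescu,
\emph{On the geometry and topology of partial configuration spaces of
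Riemann surfaces}, Algebr. Geom. Topol. \textbf{17} (2017), 1163--1188.

\bibitem{BCWW}
A.~J.~Berrick, F.~R.~Cohen, Y.~L.~Wong, J.~Wu,
\emph{Configurations, braids, and homotopy groups},
J. Amer. Math. Soc. \textbf{19} (2006), 265--326.

\bibitem{Bi}
S.~Bigelow, \emph{Braid groups are linear},
J. Amer. Math. Soc. \textbf{14} (2001), 471--486.

\bibitem{CCX}
D.~C.~Cohen, F.~R.~Cohen, M.~Xicot\'encatl,
\emph{Lie algebras associated to fiber-type arrangements},
Int. Math. Res. Not. (2003), no.~29, 1591--1621.

\bibitem{CF}
D.~C.~Cohen, M.~J.~Falk, \emph{Graphic arrangement groups},
preprint, 2019.

\bibitem{CFR}
D.~C.~Cohen, M.~J.~Falk, R.~C.~Randell,
\emph{Discriminantal bundles, arrangement groups, and subdirect products
of free groups}, arXiv:1008.0417.

\bibitem{CW}
F.~R.~Cohen, J.~Wu,
\emph{On braid groups, free groups, and the loop space of the $2$-sphere},
Progr. Math. \textbf{215}, Birkh\"auser, 2004, 93--105.

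\bibitem{Cu}
E.~B.~Curtis, \emph{Some relations between homotopy and homology},
Ann. of Math. \textbf{82} (1965), 386--413.

\bibitem{FN}
E.~Fadell, L.~Neuwirth, \emph{Configuration spaces},
Math. Scand. \textbf{10} (1962), 111--118.

\bibitem{FR}
M.~Falk, R.~Randell,
\emph{The lower central series of a fiber-type arrangement},
Invent. Math. \textbf{82} (1985), 77--88.

\bibitem{FM}
B.~Farb, D.~Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{IMW}
S.~O.~Ivanov, R.~Mikhailov, J.~Wu,
\emph{On nontriviality of certain homotopy groups of spheres},
Homology Homotopy Appl. \textbf{18} (2016), 337--344.

\bibitem{Kr}
D.~Krammer, \emph{Braid groups are linear},
Ann. of Math. \textbf{155} (2002), 131--156.

\bibitem{LS}
P.~Lima-Filho, H.~Schenck,
\emph{Holonomy Lie algebras and the LCS formula for subarrangements of
$A_n$}, Int. Math. Res. Not. (2009), no.~8, 1421--1432.

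\bibitem{May}
J.~P.~May, \emph{Simplicial objects in algebraic topology},
Van Nostrand, 1967.

\bibitem{MW1}
R.~Mikhailov, J.~Wu,
\emph{Combinatorial group theory and the homotopy groups of finite
complexes}, Geom. Topol. \textbf{17} (2013), 235--272.

\bibitem{MW2}
R.~Mikhailov, J.~Wu,
\emph{Homotopy groups as centres of finitely presented groups},
Izv. Math. \textbf{77} (2013), 581--593.

\bibitem{Mi}
J.~Milnor, \emph{On the construction $FK$}, in J.~F.~Adams,
Algebraic topology: a student's guide, Cambridge University Press, 1972,
119--136.

\bibitem{Q}
D.~Quillen, \emph{Rational homotopy theory},
Ann. of Math. \textbf{90} (1969), 205--295.

\bibitem{St}
T.~Stanford, \emph{Brunnian braids and some of their generalizations},
preprint, 1999.

\bibitem{Wu}
J.~Wu, \emph{Combinatorial descriptions of homotopy groups of certain
spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{130} (2001), 489--513.

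\end{thebibliography}

\end{document}
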